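\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cc}{\mathcal C}
\newcommand{\ff}{\mathcal F}
\newcommand{\kk}{\mathcal K}
\newcommand{\pp}{\mathcal P}
\newcommand{\hH}{\widehat H}

\begin{document}

\title{Detecting the cohomology of $BG$ for semisimple Lie groups at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every odd prime $p$, the compact connected semisimple Lie groups $G$ for which $H^*(BG;\F_p)$ is detected by elementary abelian $p$--subgroups. This decides Adams' conjecture for each such group. The simple groups for which it fails are $SU(n)/\mu_m$ with $p\mid m$ and $p^2\mid n$ and, at the prime $3$, the group $E_8$ and the adjoint form of $E_6$. In particular there is a simply connected counterexample, and the conjecture holds for $PU(n)$ exactly when $p^2\nmid n$.
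\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. Borel \cite{Borel} showed that if a compact connected Lie group $G$ has no $p$--torsion in its homology, then the mod $p$ cohomology of $BG$ restricts injectively to a maximal torus. For an arbitrary compact Lie group one uses instead the restriction
$$q_G\colon H^*(BG;\F_p)\longrightarrow\prod_E H^*(BE;\F_p)$$
to the elementary abelian $p$--subgroups, whose kernel is nilpotent by Quillen \cite{Quillen}. We call $G$ \emph{detected} if $q_G$ is injective. Adams conjectured that every compact connected Lie group is detected.

The conjecture was proved for $PU(3)$ by Kono and Yagita \cite{KonoYagita}, for $PU(p)$ by Vavpeti\v c and Viruel \cite{VV}, and for $F_4$ at $p=3$ by Broto \cite{Broto}. It also holds for $E_6$ and $E_7$ at $p=3$ and for $E_8$ at $p=5$; see Kameko and Yagita \cite[Theorem 5.1]{KY}. Among simply connected simple groups this left only $E_8$ at $p=3$. Recently Fan \cite{Fan} disproved the conjecture for $PU(p^2)$, and conjectured that it fails for $PU(n)$ whenever $p^2\mid n$.

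In this note we settle the question for all semisimple groups (Theorem \ref{main}). Up to a covering of degree prime to $p$, the detected ones are exactly the products of groups of two kinds:
\begin{itemize}
\item simply connected simple groups, other than $E_8$ when $p=3$;
\item quotients $(SU(n_1)\times\dots\times SU(n_m))/\mu_p$, where $\mu_p$ is central and projects non-trivially to every factor, and some $n_i$ is not divisible by $p^2$.
\end{itemize}
Thus $E_8$ is not detected at $p=3$, and Fan's conjecture holds together with its converse. For connected groups that are not semisimple we do not obtain a classification. We show that the same condition on the commutator subgroup is necessary, and that it is not sufficient.

Section two contains the invariant theory. In section three it is turned into two obstructions to detection for extensions of $(\Z/p)^2$ by a torus. Section four proves detection for certain extensions of $PU(p)$. In section five we find the obstructions inside centralizers and complete the classification.

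\section{Modular invariants in symmetric algebras}

Throughout, $p$ is odd and cohomology has coefficients in $k=\F_p$. We put $A=\F_p^2$ and $H^*(A)=k[y_1,y_2]\otimes E[u_1,u_2]$, with $y_i=\beta u_i$. A linear form $\ell$ on $A$ defines classes $\ell(u)$ and $\ell(y)$.

Let $J$ be the regular module of $k[\Z/p]$, or of $k[\nabla]/(\nabla^p)$ with $\nabla$ primitive, and let $\bar J$ be its quotient by the socle. For a generator $v$ of $J$, let $\nu\in S^p(J)$ be the orbit product of $v$ in the first case and $v^p$ in the second. A \emph{stable isomorphism} is a map that is invertible modulo maps factoring through free modules. For $\Z/p$ the following lemma goes back to Almkvist and Fossum \cite{AF}.

\begin{lem}\label{sym}
The maps $k[\nu]\to S(J)$ and $k[\nu]\otimes(k\oplus\bar J)\to S(\bar J)$ are stable isomorphisms.
\end{lem}

\begin{proof}
For $0<i<p$, the module $\Lambda^iJ$ is a summand of $J^{\otimes i}$, so it is free. The Koszul complex then gives stable isomorphisms $S^{j-p}J\simeq\Omega^{p-1}S^jJ\simeq S^jJ$ for $j>0$. Hence $S^jJ$ is stably $k$ if $p\mid j$, and is free otherwise. Each $\nu^i$ spans a trivial summand, because its image in $S(J/\operatorname{rad}J)$ is non-zero. This proves the first claim.

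Now use the exact sequences $0\to S^{j-1}J\to S^jJ\to S^j\bar J\to0$. Multiplication by $\nu^i$ maps those for $j=0,1$ to those for $j=pi,pi+1$, by stable isomorphisms on the first two terms. For all other $j$ these two terms are free.
\end{proof}

Next let $\ell_1,\dots,\ell_m$ be non-zero linear forms on $A$, the first four pairwise independent. There is a relation $\sum\kappa_i\,\ell_i\otimes\ell_i=0$ with $\kappa_i\ne0$ for $i\le4$ and $\kappa_i=0$ for $i>4$. Let $P_0\subset k[y_1,y_2,t_1,\dots,t_m]$ consist of the polynomials that are invariant
\begin{itemize}
\item under each single substitution $t_i\mapsto t_i+\ell_i(y)$, and
\item under the simultaneous substitution $(t_i)\mapsto(t_i+\ell_i(x))$, where $x=(x_1,x_2)$ are new indeterminates.
\end{itemize}
With $N_i=t_i^p-\ell_i(y)^{p-1}t_i$, the ring $P_0$ contains
$$\Xi=\sum_i\kappa_i\,\ell_i(y)N_i.$$

\begin{lem}\label{xi}
$\Xi^2$ does not belong to the ideal $(y_1,y_2)$ of $P_0$.
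\end{lem}

\begin{proof}
Let $g\in P_0$ be homogeneous of degree $2p+1$. By the first condition it is a polynomial in $y$ and the $N_i$. It is at most quadratic in $N$, and its quadratic part is $b_y(N,N)$ for a symmetric bilinear form $b_y$ depending linearly on $y$.

The simultaneous substitution adds $\ell_i(x)^p-w_i(y)$ to $N_i$, where $w_i(y)=\ell_i(y)^{p-1}\ell_i(x)$. The terms linear in both $N$ and $x$ show that $w(y)$ lies in the radical of $b_y$. So for new indeterminates $y'$, both $b_y$ and $b_{y'}$ vanish on $(w(y),w(y'))$. By linearity so does $b_{y''}$, for any $y''$. Setting $y'=y$ gives $b_{y''}(w(y),w(y))=0$.

Suppose that $\Xi^2=y_1g_1+y_2g_2$. Applying this to $g_1$ and $g_2$ gives
$$\sum_i\kappa_i\,\ell_i(y)^{p-1}\ell_i(y'')\ell_i(x)=0.$$
Evaluate $y$ at a non-zero element of $\ker\ell_1$. We get $\sum_{i\ne1}\kappa_i\ell_i\otimes\ell_i=0$, contrary to $\kappa_1\neq0$.
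\end{proof}

The last lemma uses negative Tate cohomology, in the spirit of Benson and Carlson \cite{BC}. Let $M$ be a $kA$--module of dimension $n$. Put $\delta=n-\dim M^A$, and $\delta_B=\dim M^B-\dim M^A$ for each subgroup $B$ of order $p$. Consider the condition:
\begin{itemize}
\item[$(*)$] There is a non-zero $\varepsilon\in H^{\delta-2}(A)$ which, for every $B$ with $\delta_B>0$, is a multiple of a class inflated from $H^{\delta_B}(A/B)$.
\end{itemize}
Let $f_1,\dots,f_n$ be an invariant homogeneous system of parameters of $R=S(M^*)$, such that $f_{\delta+1},\dots,f_n$ restrict to a system of parameters on $M^A$. Put $\bar R=R/(f_{\delta+1},\dots,f_n)$. The socle of $R/(f_1,\dots,f_n)$ is a trivial module $k$. The connecting homomorphisms for multiplication by $f_\delta,\dots,f_1$ take a generator of it to a class $\bar\theta\in H^\delta(A;\bar R)$.

\begin{lem}\label{tate}
If $(*)$ holds, then $\eta\bar\theta\ne0$ in $H^1(A;\bar R)$ for some $\eta\in\hH^{1-\delta}(A)$.
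\end{lem}

\begin{proof}
For an invariant open subset $U$ of $X=\operatorname{Spec}\bar R$, put $\hH^*(U)=\hH^*(A;R\Gamma(U,\mathcal O))$. This is an algebra over $H^*(A)$, computed from the \v Cech complex of an invariant affine cover. It vanishes if $A$ acts freely on $U$, since the terms of that complex are then free $kA$--modules.

The fixed locus $X_B$ of $B$ is a cone of dimension $\delta_B$, and two such cones meet only at $0$. By prime avoidance there are $\delta_B$ homogeneous invariants which vanish on $X_{B'}$ for all $B'\ne B$ and have no common zero on $X_B-0$. Let $U_B$ be the union of their non-vanishing loci. The $U_B$ and the free locus cover $X-0$, and $A$ acts freely on all pairwise intersections. Hence $\hH^*(X-0)=\prod_B\hH^*(U_B)$.

All stabilizers on $U_B$ lie in $B$. So the $B$--invariants of its \v Cech complex form a complex of free $k[A/B]$--modules in degrees less than $\delta_B$, and $H^{\delta_B}(A/B)$ maps to zero in $\hH^*(U_B)$. Therefore $\varepsilon$ annihilates $\hH^*(X-0)$.

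The ring $\bar R$ is Gorenstein of dimension $\delta$. Thus there is a triangle
$$\bar R\to R\Gamma(X-0,\mathcal O)\to H^\delta_{\mathfrak m}(\bar R)[1-\delta],$$
and the top graded piece $H^\delta_{\mathfrak m}(\bar R)_w$ is $k$. The map from the Koszul complex of $f_1,\dots,f_\delta$ to their \v Cech complex identifies this piece with the socle of $R/(f_1,\dots,f_n)$. In internal degree $w$ we obtain an exact sequence
$$\hH^0(X-0)_w\longrightarrow\hH^{1-\delta}(A)\xrightarrow{\ \pm\bar\theta\ }H^1(A;\bar R_w).$$
If the second map were zero, $\varepsilon$ would annihilate $\hH^{1-\delta}(A)$. This contradicts Tate duality.
\end{proof}

\section{On the cohomology of $B(T\rtimes A)$}

We begin with some well-known facts.

\begin{lem}\label{general}
Let $K$ and $K'$ be compact Lie groups.
\begin{enumerate}
\item $K\times K'$ is detected if and only if $K$ and $K'$ are.
\item If $K'$ is detected and $K'\to K$ induces an injection in cohomology, then $K$ is detected. This applies to subgroups with $p\nmid\chi(K/K')$.
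\item If $K$ is detected, so is the centralizer of any elementary abelian $p$--subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) follow from the K\"unneth formula and the transfer. For (3), apply Lannes' functor $T_E$ to $q_K$. It is exact, and there is a natural isomorphism $T_EH^*(BK)\cong\prod_\rho H^*(BC_K(\rho))$, where $\rho$ runs over the conjugacy classes of homomorphisms $E\to K$ (see \cite{Lannes,HLS}).
\end{proof}

In the rest of this section $T$ is a torus and $H=T\rtimes A$. For an $H$--space $Y$, let $\cc(Y)=C^*(EH\times_TY)$. This is a complex of $kA$--modules with $H^*(A;\cc(Y))=H^*_H(Y)$. We write $\cc_{\le e}$ for the truncation that keeps the cohomology in degrees at most $e$. A class of degree $e+1$ that comes from $H^{e+1}(A;\cc(Y)_{\le e})$ restricts to zero in $H^*_T(Y)$.

\begin{prop}\label{first}
Let $\ell_1,\dots,\ell_m$ be as in Lemma \ref{xi}. Suppose given
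\begin{enumerate}
\item a homomorphism $\F_p^m\to T^A$, $e_i\mapsto z_i$, that kills $(\ell_i(a))_i$ for all $a\in A$;
\item elements $\sigma_i\in T$ with $\sigma_ia\sigma_i^{-1}=az_i^{\ell_i(a)}$ for all $a\in A$;
\item a class $X\in H^{2p+2}(BH)$ that vanishes on $T$ and pulls back to $\Xi$ on $A\times\F_p^m$, modulo $H^*(A)$.
\end{enumerate}
Then $H$ is not detected.
\end{prop}

\begin{proof}
Subtracting a class from $H^*(A)$, we may assume that $X$ pulls back to $\Xi$. By (1) and (2), the image of $H^*(BH)$ in $H^*(A\times\F_p^m)/\sqrt0=k[y,t]$ lies in $P_0$. By Lemma \ref{xi} it suffices to show that detection forces $X^2\in(y_1,y_2)$.

Since $X$ vanishes on $T$ and $H^*(BT)$ is even, $X$ lifts to $\cc(\mathrm{pt})_{\le2p}$. Hence $X^2$ lifts to some $x\in H^{4p+4}(A;\mathcal D)$, where $\mathcal D=\cc(\mathrm{pt})_{\le4p}$. Let $S_1,S_2$ be the $A$--circles with Euler classes $y_1,y_2$. As $A$ acts freely on $S_1\times S_2$, we have $H^{4p+4}_A(S_1\times S_2;\mathcal D)=0$. So the pull-back of $x$ to $S_1$ equals $y_2g$ for some $g\in H^{4p+2}_A(S_1;\mathcal D)$.

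The Gysin image of $g$ in $H^{4p+1}(A;\mathcal D)$ is killed by $y_1$ and $y_2$. The class it defines in $H^{4p+1}(BH)$ vanishes on $T$. It also vanishes on every elementary abelian $E\not\subset T$, because some $y_i$ is a non-zero-divisor in $H^*(BE)$. If $H$ is detected, this class is zero. Then the image of $g$ in $H^*_H(S_1)$ comes from some $g'\in H^*(BH)$, and $X^2-y_2g'$ is a multiple of $y_1$.
\end{proof}

\begin{prop}\label{second}
If the $p$--torsion subgroup $M=T[p]$ satisfies $(*)$, then $H$ is not detected.
\end{prop}

\begin{proof}
Choose characters $x_1,\dots,x_n$ of $T$ giving a basis of $H^2(BT)=M^*$, so that $x_1,\dots,x_\delta$ vanish on $Z=M^A$ and $ax_i\equiv x_i$ modulo $x_1,\dots,x_{i-1}$ for $a\in A$. Let $e_i$ be the Euler class of $V_i=\operatorname{Ind}_T^Hx_i$. Its restriction to $T$ is $f_i=\prod_aax_i$, and the $f_i$ form a system of parameters as in Lemma \ref{tate}. Put
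$$Y_j=\prod_{i>\delta}S(V_i)\times\prod_{i\le j}S(V_i),\qquad0\le j\le\delta,$$
so that $H^*_T(Y_j)=\bar R/(f_1,\dots,f_j)$.

As the $f_i$ have no non-trivial common zero, $T$ acts on $Y_\delta$ with finite stabilizers of order prime to $p$. So $Y_\delta/T$ is a closed oriented $k$--homology manifold, of dimension $d$ say. Each $V_i$ is the regular representation of $A$, so $A$ fixes a point of $Y_\delta$. The Thom class of its orbit gives a class in $H^d_H(Y_\delta)$ which restricts to a generator of the socle $H^d_T(Y_\delta)$.

The Gysin triangles $\cc(Y_{j-1})[-2p^2]\to\cc(Y_{j-1})\to\cc(Y_j)$ induce short exact sequences in cohomology, so they remain triangles after truncation. Their connecting maps take our class to
$$\theta\in H^{e+\delta}(A;\cc(Y_0)_{\le e}),\qquad e=d-2\delta p^2,$$
whose image in $H^\delta(A;H^e_T(Y_0))$ is $\bar\theta$. With $\eta$ as in Lemma \ref{tate}, we get a non-zero element
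$$\eta\theta\in\hH^{e+1}(A;\cc(Y_0)_{\le e})=H^{e+1}(A;\cc(Y_0)_{\le e})\subset H^{e+1}_H(Y_0).$$
It vanishes on $T$. It is killed by powers of $y_1$ and $y_2$, because every negative Tate class of $A$ is.

Let $E\not\subset T$ be a maximal elementary abelian subgroup; it contains the central subgroup $Z$. Some $y_i$ is non-zero on $E$, and $e_{\delta+1},\dots,e_n,y_i$ is then a regular sequence in $H^*(BE)$. So $y_i$ acts injectively on $H^*_E(Y_0)$. It follows that $\eta\theta$ is in the kernel of
\begin{equation}\label{res}
H^*_H(Y)\longrightarrow\prod_{E\text{ maximal}}H^*_E(Y)
\end{equation}
for $Y=Y_0$, where $E$ runs over representatives of the conjugacy classes.

On the other hand, if $H$ were detected, then \eqref{res} would be injective for $Y_0$, by the argument of Broto and Henn \cite{BH}. Indeed, suppose it is injective for a product $Y$ of some of the factors of $Y_0$, and let $S(V_i)$ be another factor. Some $z\in Z$ acts trivially on $Y$ and by a non-trivial scalar on $V_i$. The source, target and cokernel of \eqref{res} are comodules over $H^*(B\langle z\rangle)$, compatibly with their $H^*(BH)$--module structures. The coaction on $e_i$ has leading term $t^{p^2}\otimes1$, where $t$ generates $H^2(B\langle z\rangle)$. Comparing terms of top degree in the first factor shows that $e_i$ acts injectively on all three modules. So \eqref{res} stays injective modulo $e_i$, that is, for $Y\times S(V_i)$.
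\end{proof}

\section{On the cohomology of extensions of $PU(p)$}

Let $\zeta=e^{2\pi i/p}$, let $\sigma=\operatorname{diag}(\zeta^j)\in SU(p)$, and let $\tau$ be the cyclic permutation matrix with $\sigma\tau\sigma^{-1}=\zeta\tau$. In $\Pi=PU(p)$, let $\bar T$ be the diagonal torus, $N=\bar T\rtimes\langle\tau\rangle$ and $\Gamma=\langle\sigma,\tau\rangle\cong(\Z/p)^2$. Let $\xi\in H^{2p+2}(B\Gamma)$ be the Dickson determinant, which vanishes on every proper subgroup of $\Gamma$. We use two known results.

\begin{thm}\label{known}
\begin{enumerate}
\item \textup{(Vavpeti\v c--Viruel \cite[Section 2]{VV})} Both $H^*(B\Pi)$ and $H^*(BN)$ inject into $H^*(B\bar T)\times H^*(B\Gamma)$.
\item \textup{(Kameko--Mimura \cite[Theorem 1.1]{KM})} $H^*(B\Pi)\to H^*(B\bar T)^{\Sigma_p}$ is onto.
\end{enumerate}
\end{thm}

We also need a form of the localization theorem.

\begin{lem}\label{loc}
Let $K\to\Gamma$ be an epimorphism of compact Lie groups. If $x\in H^*(BK)$ is killed by no power of $\xi$, then $x$ is non-zero on $C_K(\Gamma')$ for some subgroup $\Gamma'$ mapping isomorphically to $\Gamma$.
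\end{lem}

\begin{proof}
Let $K_1$ be the kernel. Embed $K$ in $U(m)$, and let $S$ be the $p$--torsion of the diagonal torus. Then $D=S\times\Gamma$ acts on the closed manifold $X=U(m)/K_1$, and $H^*(BK)$ injects into $H^*_D(X)$ \cite{Quillen}. The annihilator of $x$ in the polynomial part of $H^*(BD)$ has a minimal prime not containing $\xi$. This is an associated prime of $H_D^*(X)$, so by Duflot \cite{Duflot} it is the kernel of restriction to a subgroup $E\le D$. This subgroup maps onto $\Gamma$.

By the localization theorem, $x$ is non-zero in $H^*_D(X^E)$. The same holds after shrinking $E$ so that $E\cong\Gamma$. A point $gK_1\in X^E$ defines a homomorphism $E\to K$, $(s,\gamma)\mapsto g^{-1}sg$, whose image $\Gamma'$ is locally constant up to conjugacy. So each component of the Borel construction on $X^E$ maps to $BK$ through some $BC_K(\Gamma')$.
\end{proof}

We work in the derived category of sheaves of $k$--vector spaces on $B\Pi$. Call $\ff$ \emph{even} if its cohomology sheaves are constant, of finite rank, and lie in even non-negative degrees. Write $W(\ff)$ for the cohomology of a stalk. Let $\chi$ generate $H^3(B\Pi)\cong k$. In the spectral sequence converging to $H^*(B\Pi;\ff)$, the formula $d_3w=\chi\otimes\nabla w$ defines a natural operator $\nabla$ of degree $-2$ on $W(\ff)$, which obeys the Leibniz rule. We only consider even objects with $\nabla^p=0$.

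Let $\pi\colon BL\to B\Pi$ be the bundle with fibre $\mathbb P=\mathbb CP^{p-1}$, so that $L\cong U(p-1)$. Put $Q=R\pi_*k$, and let $\bar Q$ be the cone of $k\to Q$. Then $W(Q)=k[h]/(h^p)$, and we normalize $\chi$ so that $\nabla h=1$. Thus $W(Q)\cong J$ and $W(\bar Q)\cong\bar J$.

\begin{lem}\label{split}
Let $\ff$ be even. Every homogeneous $w\in W(\ff)$ is the image of $h^{p-1}$ under a map from a shift of $Q$. Moreover $\ff$ is the sum of shifts of $Q$ and an object $\ff'$ such that $W(\ff')$ has no free summand. A map $\ff\to\mathcal G$ inducing a stable isomorphism on $W$ gives $\ff'\cong\mathcal G'$.
\end{lem}

\begin{proof}
Since $H^*(BL)$ is even, $\pi^*\ff$ is a sum of shifts of $k$. So every homogeneous element of $W(\ff)$, and every homogeneous functional on it, is realized by a map over $BL$. We have $R\pi_*=R\pi_!$ and $\pi^!=\pi^*[2p-2]$. By adjunction we obtain maps $Q[-j]\to\ff$ with any prescribed value on $h^{p-1}$, and maps $\ff\to Q[-j]$ with any prescribed effect on $W^j(\ff)$.

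Apply this to a basis $(w_\alpha)$ of a maximal free summand of $W(\ff)$, and to functionals dual to the $\nabla^{p-1}w_\alpha$. Only finitely many $\alpha$ occur in each degree, so the sum of the $Q[-j_\alpha]$ is also their product. The resulting endomorphism of this sum factors through $\ff$. It is injective on the socle of $W$, so it is an isomorphism. This gives the splitting. Finally, a stable isomorphism between modules without free summands is an isomorphism.
\end{proof}

Call $\ff$ \emph{good} if a class in $H^*(B\Pi;\ff)$ is zero whenever it vanishes on $\bar T$ and its restriction to $\Gamma$ is killed by a power of $\xi$. Shifts, sums and summands of good objects are good.

\begin{lem}\label{good}
The objects $Q$ and $\bar Q^{\otimes r}$, $r\ge0$, are good.
\end{lem}

\begin{proof}
The object $k$ is good by Theorem \ref{known}(1). Since $H^*(BL)$ injects into $H^*(B\bar T)$, the map $H^*_\Pi(\mathbb P)\to H^*_{\bar T}(\mathbb P)$ is injective, and so $Q$ is good.

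Let $x\in H^*(B\Pi;\bar Q)$ satisfy the two conditions. Its boundary in $H^*(B\Pi)$ is zero, so $x$ comes from some $x'\in H^*_\Pi(\mathbb P)$. The restriction of $x'$ to $\bar T$ lies in the subring $H^*(B\bar T)$ of $H^*_{\bar T}(\mathbb P)$, and is $\Sigma_p$--invariant. By Theorem \ref{known}(2) and the injectivity just noted, $x'$ comes from $H^*(B\Pi)$. Hence $x=0$.

Finally, $J\otimes\bar J$ is free and $\bar J\otimes\bar J$ is stably $k$. By Lemma \ref{split} and induction, $\bar Q^{\otimes r}$ is a sum of shifts of $k$, $\bar Q$ and $Q$.
\end{proof}

\begin{prop}\label{positive}
Let $G$ be compact and connected. Suppose that its commutator subgroup is the quotient of a product of special unitary groups by a central subgroup of order $p$, which projects non-trivially to some factor $SU(p)$. Then $G$ is detected.
\end{prop}

\begin{proof}
That factor gives an epimorphism $G\to\Pi$. Its kernel $G_1$ is connected, with commutator subgroup $\prod SU(n_i)$, and
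$$G=(SU(p)\times G_1)/\langle(\zeta,z)\rangle,\qquad z=(\zeta^{\gamma_i})\in\textstyle\prod SU(n_i).$$
Let $I=\{i:\gamma_i\ne0\}$, so that $p\mid n_i$ for $i\in I$. The group $\Gamma$ lifts to $G$, by using $\sigma^{\gamma_i}\otimes1$ and $\tau\otimes1$ in the factors $i\in I$. Extend the standard representation of $SU(n_i)$ to a representation $V_i$ of $G_1$, trivial on the other simple factors. If $S$ is the abelianization of $G_1$, there are characters $\varphi_i$ with
\begin{equation}\label{fibre}
G_1\cong\bigl\{(s,(g_i))\in S\times\textstyle\prod U(n_i):\det g_i=\varphi_i(s)\bigr\}.
\end{equation}

Let $\ff$ be the derived direct image of $k$ under $BG\to B\Pi$. We first show that $\ff$ is good. We have
$$W(\ff)=H^*(BG_1)=H^*(BS)[c_j(V_i):j\ge2].$$
A character of the maximal torus of $G_1$ with value $\zeta^\gamma$ on $z$ transgresses to $\pm\gamma\chi$. Hence $\nabla$ kills $H^*(BS)$, and $\nabla c_j(V_i)=\pm\gamma_i(n_i-j+1)c_{j-1}(V_i)$.

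This formula makes the space with basis the symbols $c_j(V_i)$, for $i\in I$ and $1\le j\le n_i$, a free $k[\nabla]/(\nabla^p)$--module. The linear relations among the $c_1(V_i)$ in $H^2(BG_1)$ form a subspace of its socle, of dimension $r$ say. Therefore
$$W(\ff)\cong B_0\otimes S(\bar J)^{\otimes r}\otimes S(J)^{\otimes r'}.$$
Here each $\bar J$ is generated in degree $2p$. The algebra $B_0$ is polynomial on classes from $H^2(BS)$ and Chern classes of the $V_i$ with $i\notin I$, all of which extend to $BG$.

The classes $c_j(V_i)^p$ with $i\in I$ also extend to $BG$. To see this, take $0<l<p$ with $l\equiv-\gamma_i$. Then $\Lambda^l\mathbb C^p\otimes V_i$ is a representation of $G$ whose total Chern class restricts to $c(V_i)^{\binom pl}$, and $\binom pl/p$ is a $p$--adic unit. So the classes $\nu$ of Lemma \ref{sym} extend. Let $B$ be the polynomial algebra on chosen extensions of these classes and of the generators of $B_0$.

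For each copy of $\bar J$, choose $Q[-2]\to\ff$ sending $h^{p-1}$ to its generator. The composite with $k[-2]\to Q[-2]$ is a class $v\in H^2(BG)$ that vanishes on $G_1$, so it comes from $H^2(B\Pi)$. By construction $v$ is a Gysin image from $H^*_G(\mathbb P)$. As $\Gamma$ has no fixed point on $\mathbb P$, the restriction of $v$ to a lift of $\Gamma$ is killed by a power of $\xi$, so it is zero. But $H^2(B\Pi)$ injects into $H^2(B\Gamma)$. Thus $v=0$, and our map factors through $\bar Q[-2]$.

The multiplication of $\ff$ now gives a map
$$B\otimes(k\oplus\bar Q[-2])^{\otimes r}\longrightarrow\ff.$$
It is a stable isomorphism on $W$ by Lemma \ref{sym}. By Lemmas \ref{split} and \ref{good}, $\ff$ is good.

Let $x\in H^*(BG)$ be non-zero. The preimage of $\bar T$ in $G$ is connected and has no $p$--torsion in homology, so it is detected. If $x$ vanishes there, then by goodness and Lemma \ref{loc} it is non-zero on $\Gamma'\times C_{G_1}(\Gamma')$ for some lift $\Gamma'=\langle(\sigma,g),(\tau,g')\rangle$ of $\Gamma$. It remains to see that $C_{G_1}(g,g')$ is detected.

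We have $g^p=g'^p=1$ and $[g,g']=z$. So $\langle g,g'\rangle$ acts on $V_i$ as a multiple of a $p$--dimensional irreducible representation if $i\in I$, and as a sum of characters otherwise. By the splitting principle for the multiplicity spaces, the cohomology of the centralizer injects into that of its subgroup acting diagonally on these spaces. By \eqref{fibre} this subgroup is abelian, and is an extension of $S$ by a product of groups $\{\prod t_j=1\}$ and $\{\prod t_j^p=1\}$. So it is the product of a torus and an elementary abelian $p$--group, and it is detected.
\end{proof}

\section{On the cohomology of $BG$ for semisimple $G$}

Let $G$ be compact and connected, with maximal torus $T$ and commutator subgroup $G'$. Write the universal cover of $G'$ as a product $\tilde G=\prod G_i$ of simple groups. Let $C=C(G)$ be the Sylow $p$--subgroup of the kernel of $\tilde G\to G'$. The \emph{support} of $c\in C$ is the set of factors in which $c$ has a non-trivial component. Such a factor is either $SU(n)$ with $p\mid n$, or $E_6$ with $p=3$.

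\begin{thm}\label{main}
Let $p$ be an odd prime. A compact connected semisimple Lie group $G$ is detected if and only if the following two conditions hold.
\begin{enumerate}
\item[(a)] If $p=3$, no $G_i$ is $E_8$.
\item[(b)] $C$ is generated by a (possibly empty) set of elements of order $p$ with pairwise disjoint supports. Each of these supports consists of factors $SU(n)$, and contains one with $p^2\nmid n$.
\end{enumerate}
These conditions are necessary for every compact connected Lie group.
\end{thm}

\begin{cor}
A compact connected simple Lie group fails to be detected exactly when it is $SU(n)/\mu_m$ with $p\mid m$ and $p^2\mid n$, or when $p=3$ and it is $E_8$ or $PE_6=E_6/\mu_3$.
\end{cor}

The proof reduces necessity to three basic counterexamples. We use repeatedly that, for $p$ odd, no root is trivial on $T[p]$ and the Weyl group acts faithfully on $T[p]$. The first counterexample includes Fan's group $PU(p^2)$, with a different proof.

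\begin{prop}\label{square}
Let $c\in C$ have order $p$, with support consisting of factors $SU(n_j)$ with $p^2\mid n_j$. Suppose that every element of order $p$ in $C$ with support inside that of $c$ is a power of $c$. Then $G$ is not detected.
\end{prop}

\begin{proof}
Write $c=(\zeta^{\gamma_j})$. Embed $A$ in $G$ by letting it permute a basis of each $\mathbb C^{n_j}$ freely. For a polynomial function $f\colon A\to\F_p$ of degree at most $2$, let $d(f)\in T$ have diagonal entries $\zeta^{\gamma_jf(x)}$, $x\in A$, on each orbit in $\mathbb C^{n_j}$. The determinants are $1$ because $\sum_xf(x)=0$. Constant functions give $1\in G$, so $d(f)\in T^A$ for linear $f$.

We claim that $H=C_G(T^A[p])$ equals $T\rtimes A$. The group $T^A[p]$ contains
\begin{itemize}
\item the $p$--torsion of the tori of the factors outside the support;
\item the diagonal matrices equal to $\zeta$ on one orbit and to $1$ elsewhere;
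\item the $d(f)$ with $f$ linear.
\end{itemize}
No root kills all of these, so $H$ lies in the normalizer of $T$. An element of $H/T$ is trivial outside the support and preserves each orbit. It multiplies the lift of $d(f)$ to $\tilde G$ by an element of $C[p]$ with support inside that of $c$. This element is a power of $c$ depending linearly on $f$, so it is $c^{f(a)}$ for some $a\in A$. Hence our element of $H/T$ lies in $A$, as claimed.

Take pairwise independent forms $\ell_1,\dots,\ell_4$, and put $z_i=d(\kappa_i\ell_i)$ and $\sigma_i=d(\kappa_i\ell_i^2/2)$. These satisfy (1) and (2) of Proposition \ref{first}.

Let $\chi\in H^3(BH)$ be the mod $p$ reduction of the class of the extension $U(n_j)\to PU(n_j)$, for one $j$ in the support. The commutator pairing shows that on $A\times\F_p^4$ it is $\pm\gamma_j\beta\sum\kappa_i\ell_i(u)s_i$, where the $s_i$ are the coordinates of $\F_p^4$ and $t_i=\beta s_i$. So $\beta\pp^1\chi$ pulls back to a non-zero multiple of $\Xi$. It vanishes on $T$. By Proposition \ref{first} and Lemma \ref{general}(3), $G$ is not detected.
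\end{proof}

The second counterexample includes the central product $G_0$ of three copies of $SU(p)$. Kameko \cite{Kameko} found nilpotent classes for the analogous group at $p=2$.

\begin{prop}\label{plane}
Suppose that $\tilde G=SU(p)^m$ and $C=\{(\zeta^{\ell_i(a)}):a\in A\}$, where the $\ell_i$ are non-zero linear forms, at least three of them pairwise independent. Then $G$ is not detected.
\end{prop}

\begin{proof}
Embed $A$ in $G$ by $a\mapsto(\tau^{\ell_i(a)})$. Let $\sigma_i$ and $z_i$ be $\sigma$ and $\zeta$ in the $i$th factor. The centralizer of the regular element $\sigma_1\cdots\sigma_m$ is $H=T\rtimes A$. We show that $H$ is not detected.

\smallskip\noindent\emph{Case 1: $\ell_1,\dots,\ell_4$ are pairwise independent.}
Conditions (1) and (2) of Proposition \ref{first} hold. We construct $X$ as a secondary class.

Let $\kk=B\Z/p\times K(\Z,3)$, realized as a topological abelian group, with fundamental classes $u$ and $\chi$. Put $y=\beta u$ and
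$$r=y\,\pp^1\chi-y^p\chi-u\,\beta\pp^1\chi\in H^{2p+3}(\kk).$$
The quotient $N\to\Z/p$ and the central extension $S^1\wr\Z/p\to N$ define a map $f\colon BN\to\kk$, which we make a fibration. The class $f^*r$ vanishes on $\bar T$, having odd degree. On $\Gamma$ we have $\chi=\pm(ys-ut)$, with $s$ dual to $\sigma$ and $t=\beta s$, and substitution gives $r=0$. So $f^*r=0$ by Theorem \ref{known}(1).

Represent $r$ by a cocycle vanishing on $B\Z/p\times0$, and write $f^*r=db$. The cochain $b$ restricts to a cocycle $g$ on $f^{-1}(B\Z/p\times0)\simeq B(S^1\wr\Z/p)$. The extension splits over $K=\bar T$ and over $K=\langle\tau\rangle$. Hence the restriction of $g$ to $B(K\times S^1)=BK\times\Omega K(\Z,3)$ is, modulo $H^*(BK)$, the cohomology suspension of $r$. This is $\pm(yt^p-y^pt)$, where $t$ now generates $H^2(BS^1)$.

In particular, the restriction of $g$ to $(S^1)^p$ comes from a $\tau$--invariant class in $H^*(B\bar T)\cong S(\bar J)$. Every such class extends to $BN$. Indeed, by Lemma \ref{sym} the invariants are generated by traces, by $\nu$, and by a class in $H^2$. Traces extend by the transfer, $\nu$ is the Euler class of an induced representation, and the class in $H^2$ extends because $N$ is a split extension. After changing $b$ by a cocycle, we may therefore assume that $g$ vanishes on $(S^1)^p$.

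Take $\ell_1,\ell_2$ as coordinates on $A$, and lift $\ell_3,\ell_4$ to integral forms. The four forms define a subtorus $T^2$ of the centre of $U(p)^4$, and a map $\kk^2\to\kk^4$. Put $\tilde H=((S^1)^p)^4\rtimes A\subset U(p)^4$ and $H_1=\tilde H/T^2$. Then
$$BH_1\simeq\kk^2\times_{\kk^4}(BN)^4.$$
The class $r$ is bilinear in $u$ and $\chi$, so $\sum\kappa_i\ell_i^*r=dq$ for a cochain $q$ on $\kk^2$. Let $X\in H^{2p+2}(BH_1)$ be the class of $\sum\kappa_ib_i-q$, where $b_i$ is $b$ on the $i$th factor. On $B\tilde H$ it becomes $\sum\kappa_ig_i$ modulo $H^*(A)$. So it vanishes on the identity component of $\tilde H$, hence on that of $H_1$. On $A\times(S^1)^4$ it gives $\pm\Xi$ modulo $H^*(A)$.

The projection $G'\to U(p)^4/T^2$ extends to $G$, because the centre of its target is a torus. It maps $H$ into $H_1$, and the pull-back of $\pm X$ satisfies (3) of Proposition \ref{first}.

\smallskip
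In the remaining cases $\ell_i=\lambda_im_{j(i)}$, where $m_1,m_2,m_3$ are pairwise independent forms with sum zero. Write the centre of $\tilde G$ as $\F_p^m$. Let $v_j$ have entries $\lambda_i$ where $j(i)=j$ and $0$ elsewhere, so that $C=\{\sum x_jv_j:\sum x_j=0\}$. Let $\bar C\supset C$ consist of the central elements that map into the identity component $Z(G)^0$.

\smallskip\noindent\emph{Case 2: $v_1\in\bar C$.}
Choose $a_0\in A$ with all $m_j(a_0)\ne0$, and let $K=C_H(a_0)=T^{a_0}\rtimes A$. Modulo $Z(G)$, an element $t\in T^{a_0}$ equals $\prod\sigma_i^{\ell_i(x)/\ell_i(a_0)}$ for a unique $x=\phi(t)\in A$, and every $x$ occurs. For $a\in A$, the commutator $[t,a]$ is the image in $G$ of $b(\phi(t),a)v_1$, where
$$b(x,a)=\sum_jm_j(x)m_j(a)/m_j(a_0).$$
The radical of $b$ is $\langle a_0\rangle$. Hence the epimorphism $\psi\colon K\to(A/\langle a_0\rangle)^2$, $ta\mapsto(\phi(t),a)$, takes abelian subgroups to cyclic ones. So the product of the two degree one classes defined by $\psi$ lies in $\ker q_K$.

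This product is non-zero. Indeed, commutators lie in $Z(G)^0$, so $\pi_0K$ is abelian. Thus there is a map $S^1\times S^1\to BK$ whose composite with $B\psi$ is onto on fundamental groups, and the product is non-zero there. So $K$, and hence $H$, is not detected.

\smallskip\noindent\emph{Case 3: $v_1\notin\bar C$.}
First let $G=G_0$, where $m=3$ and $\ell_j=m_j$, and write $H_0=T_0\rtimes A$. Then $T_0^A=\langle z_1,\sigma_1\sigma_2\sigma_3\rangle$ has rank $2$, so $\delta=3p-5$.

For $B=\ker m_1$, the group $T_0^B$ is the product of the torus of the first factor and $\langle\sigma_2\sigma_3\rangle$, so $\delta_B=p-2$. The same holds for $m_2$ and $m_3$. For every other $B$ we have $T_0^B\cong(\Z/p)^3$, so $\delta_B=1$. Thus $(*)$ holds with
$$\varepsilon=u_1u_2\bigl(m_1(y)m_2(y)m_3(y)\bigr)^{(p-3)/2},$$
and $H_0$ is not detected, by Proposition \ref{second}.

For general $G$, renumber the coordinates in the $i$th factor so that $A$ acts there through $\tau^{m_{j(i)}}$. Let $\Lambda=\Z^p/\Z(1,\dots,1)$, and let $[x]\in\F_p$ be the sum of the coordinates of $x\in\Lambda$. Then $\pi_1T_0=\{x\in\Lambda^3:\sum[x_j]=0\}$. The lattice $\pi_1T$ contains $\{x\in\Lambda^m:([x_i])\in C\}$, and it projects into $\{x\in\Lambda^m:([x_i])\in\bar C\}$.

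Choose a linear form $\rho=(\rho_i)$ vanishing on $\bar C$ with $\rho(v_1)=1$. Then $\rho(v_j)=1$ for all $j$. Lift the $\lambda_i$ and $\rho_i$ to integers. The formulas
$$x\mapsto(\lambda_ix_{j(i)})_i,\qquad x\mapsto\Bigl(\sum_{j(i)=j}\rho_ix_i\Bigr)_j$$
define $A$--maps $\pi_1T_0\to\pi_1T\to\pi_1T_0$, and so homomorphisms $H_0\to H\to H_0$. The composite multiplies each $x_j$ by an integer prime to $p$, so it is an isomorphism in cohomology. By Lemma \ref{general}(2), $H$ is not detected.
\end{proof}

The third counterexample comes from a known $3$--local subgroup of $PE_6$ (see \cite{CLSS}).

\begin{prop}\label{esix}
$PE_6$ is not detected at $p=3$.
\end{prop}

\begin{proof}
The subgroup $SU(3)^3/\mu_3$ of $E_6$ has image $G_0$ in $PE_6$. The centralizer in $PE_6$ of $z_1\in G_0$ is $G_0\rtimes\langle g_1\rangle$, where $g_1$ has order $3$ and permutes the factors cyclically. Let $P$ be the centralizer of the elementary abelian group $E_0=\langle z_1,(\sigma,\sigma,\sigma),(\tau,\tau,\tau)\rangle$. It is generated by $g_1$ and by the triples of elements of $\langle\sigma,\tau\rangle\subset SU(3)$ with scalar product, so it has order $3^6$.

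The commutators of $g_1$, $g_2=(\sigma,\sigma^{-1},1)$ and $g_3=(\tau,\tau^{-1},1)$ form a basis of $E_0$. Hence $P$ is the free group of class two and exponent three on $g_1,g_2,g_3$. We exhibit a non-zero class in $\ker q_P$.

Let $\vartheta=1-\zeta$ and $M_j=(\Z[\zeta]/\vartheta^j)\rtimes\langle\zeta\rangle$. Let $w\in H^2(M_2)$ classify the central extension $M_3\to M_2$. The subgroup $(\vartheta)/(\vartheta^3)$ of $M_3$ is elementary abelian, and all elements of $M_3$ outside $\Z[\zeta]/\vartheta^3$ have order $3$. With indices modulo $3$, define $\phi_i\colon P\to M_2$ by sending $g_i$ to the generator of $\langle\zeta\rangle$, $g_{i+1}$ to $1\in\Z[\zeta]/\vartheta^2$, and $g_{i+2}$ to the identity element. Put $w_i=\phi_i^*w$.

A maximal elementary abelian subgroup of $P$ has the form $E=\langle E_0,g_1^{n_1}g_2^{n_2}g_3^{n_3}\rangle$ with $0\neq(n_i)\in\F_3^3$. Let $u$ generate $H^1(E/E_0)$. If $n_i\ne0$, the preimage of $\phi_i(E)\cong(\Z/3)^2$ in $M_3$ has exponent $3$, so $w_i|_E$ is a multiple of $u$. Thus $w_1w_2w_3|_E=0$ if two of the $n_i$ are non-zero. If only $n_i$ is non-zero, then $\phi_{i+1}(E)=(\vartheta)/(\vartheta^2)$, and $w_{i+1}|_E=0$. So $w_1w_2w_3\in\ker q_P$.

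Now pull back to the free nilpotent group $\tilde P$ of class two on three generators, and use the spectral sequence of its centre. Let $u_i$ and $s_i$ be the classes dual to $g_i$ and $[g_i,g_{i+1}]$. The class $w_i$ has filtration one. Its leading term is the commutator pairing of the extension it classifies, namely $\pm u_i\otimes s_i$. So $w_1w_2w_3$ is represented by a generator of $E_2^{3,3}$. This is non-zero in $H^6(\tilde P)$, because $B\tilde P$ is a closed oriented $6$--manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} Let $G$ be connected and detected. If $p=3$, then $E_8$ contains $SU(9)/\mu_3$ as the centralizer of an element of order $3$, so it is not detected, by Proposition \ref{square}. A normal subgroup $E_8$ or $PE_6$ of $G$ would be a direct factor, so by Lemma \ref{general}(1) neither occurs. In particular (a) holds.

Suppose first that no factor $E_6$ lies in the support of an element of $C$. Regard $C[p]$ as a subspace of $\F_p^I$, where $I$ indexes the factors $SU(n_i)$ with $p\mid n_i$. We claim that its non-zero coordinate forms, taken up to proportionality, are linearly independent.

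Otherwise take a minimal dependent set $\ell_1,\dots,\ell_s$ of them, so that $s\ge3$. Extend $\ell_2,\dots,\ell_s$ by coordinate forms to a basis of the dual of $C[p]$. Let $C_0$ be the common kernel of the basis elements other than $\ell_2$ and $\ell_3$. This is a plane on which $\ell_1,\ell_2,\ell_3$ are pairwise independent. It consists of all elements of $C[p]$ supported in $I_0$, the set of coordinates that are non-zero on $C_0$.

Let $E$ be the elementary abelian group generated by
\begin{itemize}
\item the $p$--torsion of the maximal tori of the simple factors of $G$ outside $I_0$;
\item for $i\in I_0$, the diagonal matrices in $SU(n_i)$ equal to $\zeta$ on one of $n_i/p$ blocks of size $p$ and to $1$ elsewhere.
\end{itemize}
Then $C_G(E)$ is the connected subgroup obtained by replacing the factors outside $I_0$ by their tori, and each $SU(n_i)$ with $i\in I_0$ by $S(U(p)^{n_i/p})$. Its group $C$ is $C_0$, with the $i$th coordinate repeated $n_i/p$ times. This contradicts Proposition \ref{plane} and proves the claim.

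By the claim, $C[p]$ has a basis with pairwise disjoint supports. By Proposition \ref{square}, each of these supports contains a factor with $p^2\nmid n_i$. A $p$th power in $C$ is trivial in all such factors, so $C$ has no element of order $p^2$. This gives (b).

It remains to show that, for $p=3$, no $E_6$ lies in a support. Pass to a connected centralizer $K$ in which every factor $E_6$ is replaced by $SU(3)^3/\langle d\rangle$, where $d=(\zeta,\zeta,\zeta)$. Then $C(K)$ is the preimage of $C$, and it satisfies (b) by what we have proved. Fix a factor $E_6$. Since its centre is not contained in $C$, the only elements of $C(K)$ supported on its three factors $SU(3)$ are the powers of $d$. So $d^{\pm1}$ is one of the generators in (b), and every element of $C(K)$ agrees with a power of $d$ on these three factors. Hence $C$ projects trivially to this $E_6$.

\smallskip\noindent\emph{Sufficiency.} Let $G$ be semisimple and satisfy (a) and (b). The covering $\tilde G/C\to G$ has degree prime to $p$, so we may assume $G=\tilde G/C$. This is a product of simply connected simple groups and of groups $(\prod SU(n_i))/\mu_p$ in which, say, $p$ divides $n_1$ exactly once.

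Factors of the first kind are detected by \cite{Borel,Broto,KY}, as recalled in the introduction. In a factor of the second kind with $n_1>p$, replace $SU(n_1)$ by $S(U(p)\times U(n_1-p))$. The homogeneous space has Euler characteristic $\binom{n_1}p$, which is prime to $p$. This subgroup, or the factor itself if $n_1=p$, is detected by Proposition \ref{positive}. Lemma \ref{general} finishes the proof.
\end{proof}

Conditions (a) and (b) are not sufficient when the centre has positive dimension.

\begin{example}
Let
$$G=\bigl\{(g,g')\in U(p)^3\times U(p)^3:\det g_i=\det g_i'\text{ for }i=1,2,3\bigr\}\big/(\mu_p\times\mu_p),$$
where each $\mu_p$ is diagonal in its copy of $U(p)^3$. Then $G'=(SU(p)^3/\mu_p)^2$ is detected.

The centralizer of the two elements $(\sigma,\sigma,\sigma)$ is $T\rtimes A$, where $A=B_1\times B_2$ is generated by the two elements $(\tau,\tau,\tau)$. Here $\dim T=6p-3$ and $T^A\cong(S^1)^3\times(\Z/p)^4$, so $\delta=6p-10$. Also $T^{B_i}\cong(S^1)^{3p}\times\Z/p$, so $\delta_{B_i}=3p-6$, while $\delta_B=0$ for the other $B$. The product of generators of $H^{3p-6}(A/B_1)$ and $H^{3p-6}(A/B_2)$ satisfies $(*)$. By Proposition \ref{second}, $G$ is not detected.
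\end{example}

\begin{que}
Among the connected groups with a given detected commutator subgroup, which are detected?
\end{que}

\end{document}
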